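\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\numberwithin{equation}{section}

\title[Noether's Problem for Central Extensions of $\alpha_p^n$]
{Noether's Problem for Central Extensions of $\alpha_p^n$ by $\mu_p^m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Abstract. Let $k$ be an algebraically closed field of characteristic
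$p\geq 5$. A graph $\Gamma$ with $n$ vertices and $m$ edges determines a
central extension $G_\Gamma$ of $\alpha_p^n$ by $\mu_p^m$, together with an
$n$-form $\omega$ on the function field of $\GL_N/G_\Gamma$. Erol and Valloni
proved that $\omega$ is unramified for complete graphs with $n\geq3$, and so
obtained the first counter-examples to Noether's problem for finite connected
group schemes over $k$. They asked which graphs have this property and how few
edges suffice. We answer both questions. Theorem. The form $\omega$ is
unramified if and only if all vertices have degree $\geq 2$ and
$i_0(M)+i_1(M)/p<|M|$ for every non-empty set $M$ of vertices, where $i_d(M)$
counts the vertices of degree $d$ in $\Gamma-M$. For $n\geq3$ the least number
of edges is $n$, except that it is $6$ when $n=4$. We also give a criterion for
arbitrary central extensions when $p\geq n+2$, determine the pairs $(m,n)$ for
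which separable unirationality can fail, and find a connected counter-example
of order $p^5$ for every $p\geq 11$.

\section{Introduction}\label{seintro}

Let $k$ be an algebraically closed field and $G$ be a finite group scheme over
$k$. Choose an embedding $G\subset\GL_N$ and write $k(G)$ for the function
field of $\GL_N/G$. Up to purely transcendental extensions, this field depends
only on $G$. Noether's problem, in its stable form, is to decide whether $k(G)$
is stably rational over $k$.

For ordinary finite groups, Saltman \cite{Sa} showed that the answer can be
negative. Bogomolov \cite{Bo} then expressed Saltman's obstruction in terms of
the commutative subgroups of $G$. For connected $G$ the corresponding question,
which goes back to Merkurjev and Otabe (see the introduction of \cite{EV}), was
answered only recently. The obstruction in that case is a differential form.

\begin{definition}
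Let $K$ be a finitely generated field over $k$. It is \emph{separably
unirational} if it has a separable extension which is purely transcendental
over $k$. Stably rational fields, and more generally retract rational fields,
are separably unirational.

A \emph{geometric valuation ring} of $K$ is the local ring $R$ of a prime
divisor on a smooth variety with function field $K$. A form in $\Omega^j_{K/k}$
is \emph{unramified} if it lies in $\Omega^j_{R/k}$ for all such $R$.
\end{definition}

The use of such forms in rationality questions is due to Koll\'ar \cite{Ko}.

\begin{lemma}[{\cite[Lemmas 2.3 and 2.4]{EV}}]\label{lemunr}
An unramified form on $K$ remains unramified on every finitely generated
extension of $K$. If $K$ carries a non-zero unramified form of positive degree,
then $K$ is not separably unirational.
\end{lemma}

From now on ${\rm char}\,k=p\geq5$. Consider a central extension
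\begin{equation}\label{eqext}
1\rightarrow\mu_p^m\rightarrow G\rightarrow\alpha_p^n\rightarrow1.
\end{equation}

\begin{definition}\label{defG}
Put $W=\Lie(\alpha_p^n)=k^n$. The bracket of $\Lie(G)$ induces a map
$W\times W\rightarrow\Lie(\mu_p^m)=k^m$, whose components are alternating forms
$r_1,\ldots,r_m$. These forms determine the extension, and any $m$ alternating
forms occur (Lemma \ref{lemlift}).

The generic fibre of $\GL_N/\mu_p^m\rightarrow\GL_N/G$ is an
$\alpha_p^n$-torsor over $k(G)$. It is obtained by adjoining $p$-th roots of
elements $a_1,\ldots,a_n\in k(G)$, which are unique modulo $p$-th powers. We put
\[
\omega_G=da_1\wedge\cdots\wedge da_n.
\]

If $\Gamma$ is a simple graph on $\{1,\ldots,n\}$, then $G_\Gamma$ denotes the
extension whose forms are the $e_i^*\wedge e_j^*$, one for each edge $ij$ of
$\Gamma$ with $i<j$. We write $\omega_\Gamma$ for $\omega_{G_\Gamma}$.
\end{definition}

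\begin{theorem}[{Erol and Valloni \cite[Theorems 1.1 and 1.3]{EV}}]\label{thEV}
If $\Gamma$ is the complete graph on $n\geq3$ vertices, then $\omega_\Gamma$ is
non-zero and unramified. Thus the triangle gives a connected group scheme $G$ of
order $p^6$ such that $k(G)$ is not separably unirational.
\end{theorem}

An edge $ij$ of $\Gamma$ forces the Brauer symbol of $a_i\,da_j$ to vanish. Erol
and Valloni ask which of these symbols are really needed.

\begin{question}[{\cite[Remark 4.7]{EV}}]\label{quEV}
(1) For which graphs $\Gamma$ is $\omega_\Gamma$ unramified?

(2) What is the least number of edges of such a graph on $n$ vertices?
\end{question}

They also propose to study the extensions \eqref{eqext} as $m$ and $n$ vary.

Our first two theorems answer Question \ref{quEV}. For a set $M$ of vertices,
let $i_d(M)$ be the number of vertices of degree $d$ in the graph $\Gamma-M$
obtained by deleting $M$.

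\begin{theorem}\label{thgraph}
The form $\omega_\Gamma$ is unramified if and only if every vertex of $\Gamma$
has degree at least $2$ and
\begin{equation}\label{eqcond}
i_0(M)+\frac{i_1(M)}{p}<|M|\qquad\text{for every non-empty set $M$ of vertices.}
\end{equation}
\end{theorem}

\begin{theorem}\label{thmin}
{\rm (1)} Let $n\geq3$. The least number of edges of a graph $\Gamma$ on $n$
vertices with $\omega_\Gamma$ unramified is $n$ if $n\neq4$, and is $6$ if
$n=4$. The graphs which attain the value $n$ are exactly the disjoint unions of
odd cycles.

{\rm (2)} If $\Gamma$ contains an odd cycle, then $k(G_\Gamma)$ is not
separably unirational, and hence not retract rational.
\end{theorem}

The answer to the first question really depends on $p$; see Example
\ref{exfriend}. When $p$ is large compared with $n$, there is a criterion which
covers all the extensions \eqref{eqext}. Like Bogomolov's formula, it is a
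condition on commutative subgroups. For a subspace $A\subset W$ define
\[
A^\perp=\{w\in W: r_l(A,w)=0\ \text{for}\ 1\leq l\leq m\}.
\]
Call $A$ \emph{isotropic} if $A\subset A^\perp$; this means that the
corresponding subgroup scheme of $G$ is commutative. Call $G$ \emph{stable} if
$\dim A+\dim A^\perp<n$ for every non-zero isotropic subspace $A$.

\begin{theorem}\label{thstable}
Let $G$ be an extension \eqref{eqext} with $n\geq1$.

{\rm (1)} If $\omega_G$ is unramified, then $G$ is stable.

{\rm (2)} If $G$ is stable and $p\geq n+2$, then $\omega_G$ is unramified.
\end{theorem}

Part (2) is false for $n=p+2$, again by Example \ref{exfriend}.

\begin{theorem}\label{thrange}
{\rm (1)} The field $k(G)$ is separably unirational for all extensions
\eqref{eqext} with given $m,n$ if and only if $m\leq2$ or $n\leq2$.

{\rm (2)} Suppose that $m\geq3$, that $n=3$, $n=5$ or $n\geq7$, and that
$p\geq n+2$. Then $k(G)$ is not separably unirational for all $(r_1,\ldots,r_m)$
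in a dense open set of $m$-tuples of alternating forms.
\end{theorem}

Hence $p^6$ is the least order at which separable unirationality fails among
the extensions \eqref{eqext}. With a non-commutative quotient in place of
$\alpha_p^n$, the order in Theorem \ref{thEV} can be lowered.

\begin{theorem}\label{thp5}
If $p\geq11$, there is a connected group scheme $G$ of order $p^5$ such that
$k(G)$ is not separably unirational. In particular, $k(G)$ is not retract
rational.
\end{theorem}

We describe the method. The starting point is an estimate of Erol and Valloni:
if the Brauer symbol of a $1$-form $\eta$ vanishes, then the pole order of
$d\eta$ is at most $1/p$ times that of $\eta$. So, along an edge $ij$ for which
$a_ia_j$ has a pole, the forms $da_i$ and $da_j$ are nearly proportional. These
savings add up along any forest in $\Gamma$, and a fractional perfect matching
shows that some forest saves enough. In the opposite direction, a set $M$
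violating \eqref{eqcond} is turned into an explicit torsor on which
$\omega_\Gamma$ has a pole.

Section \ref{selem} collects five lemmas. The results on graphs are proved in
Section \ref{segraph}, and those on general extensions in Section
\ref{segeneral}. Section \ref{sep5} constructs the group scheme of order $p^5$.

\medskip
Standing notations. All fields are finitely generated over $k$, and torsors are
taken in the flat topology. For a field $L$ we denote by
$\beta:\Omega^1_{L/k}\rightarrow\Br(L)[p]$ the additive map which sends
$f\dlog y$ to the class of the cyclic algebra $[f,y)$. By Kato's theorem
\cite[Theorem 9.2.4]{GS}, if $y_0,\ldots,y_q$ is a $p$-basis of $L$, then
\begin{equation}\label{eqker}
{\rm Ker}(\beta)=\Big\{dh+\sum_{i=0}^q(f_i^p-f_i)\dlog y_i\ :\ h,f_i\in L\Big\}.
\end{equation}
We also use $\beta(f^p\dlog y)=\beta(f\dlog y)$ and
$\beta(f\,dg)=-\beta(g\,df)$. The algebra
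\[
S(f,g)=L\langle X,D\rangle/(DX-XD-1,\ X^p-f,\ D^p-g)
\]
is central simple of degree $p$, and the class of $S(-f,g)$ is $\beta(f\,dg)$
\cite[Lemma 4.5]{EV}. In particular $S(0,0)$ is a matrix algebra. Finally,
$x_+=\max(x,0)$ for a real number $x$.

\section{Five lemmas}\label{selem}

For $b=(b_1,\ldots,b_n)\in L^n$, let $T_b$ be the $\alpha_p^n$-torsor
$\Spec L[B_1,\ldots,B_n]/(B_i^p-b_i)$. Every $\alpha_p^n$-torsor over $L$ has
this form. It is the spectrum of a field exactly when the $b_i$ are
$p$-independent, that is, when $db_1\wedge\cdots\wedge db_n\neq0$. Put
\[
\eta_l(b)=\sum_{i<j}r_l(e_i,e_j)^p\,b_i\,db_j\qquad(1\leq l\leq m).
\]

\begin{lemma}\label{lemlift}
The extensions \eqref{eqext} correspond bijectively, up to isomorphism of
extensions, to the $m$-tuples of alternating forms on $W$. The torsor $T_b$
lifts to a $G$-torsor if and only if $\beta(\eta_l(b))=0$ for all $l$.
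\end{lemma}
\begin{proof}
The Frobenius morphism of $G$ induces a homomorphism
$\alpha_p^n\rightarrow\mu_p^m$, which is necessarily trivial. So $G$ has height
at most one, and such group schemes are equivalent to restricted Lie algebras
\cite[II, \S7]{DG}. Since $\Lie(G)$ has nilpotency class less than $p$, its
$p$-map is additive. This map takes values in $\Lie(\mu_p^m)$ and is bijective
there. Its kernel is therefore a canonical complement to $\Lie(\mu_p^m)$. The
first assertion follows, and sums of forms correspond to Baer sums.

The obstruction to lifting $T_b$ lies in $H^2(L,\mu_p^m)=\Br(L)[p]^m$. It is
additive in the extension and compatible with pull-back. A form $r$ is the sum
of the pull-backs of $e_1^*\wedge e_2^*$ along the maps
$(x_1,\ldots,x_n)\mapsto(r(e_i,e_j)x_i,\,x_j)$ with $i<j$. Multiplication by
$\lambda\in k$ on $\alpha_p$ acts on $H^1(L,\alpha_p)=L/L^p$ as multiplication
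by $\lambda^p$. So it remains to treat $n=2$ and $r=\pm e_1^*\wedge e_2^*$.

This case is \cite[Theorem 4.2]{EV}. Let $\alpha_p^2$ act on $S(0,0)$ by
$X\mapsto X+x_1$, $D\mapsto D-x_2$. The Lie algebra of
$\alpha_p^2\times_{\PGL_p}\SL_p$ is spanned by $D,X,1$, so this is the required
extension. The twist of $S(0,0)$ by $T_b$ is generated by the invariant elements
$X-B_1$ and $D+B_2$. It is $S(-b_1,b_2)$, and so the obstruction is
$\pm\beta(b_1\,db_2)$.
\end{proof}

\begin{lemma}\label{lemversal}
{\rm (1)} The elements $a_1,\ldots,a_n$ of $k(G)$ are $p$-independent, and
$\beta(\eta_l(a))=0$ for all $l$.

{\rm (2)} Let $b\in L^n$ satisfy $\beta(\eta_l(b))=0$ for all $l$. Then $k(G)$
embeds in a purely transcendental extension $L'$ of $L$ so that $\omega_G$ is
sent to $db_1\wedge\cdots\wedge db_n$.

{\rm (3)} If the $b_i$ in {\rm (2)} are $p$-independent, then $L'$ can be chosen
separable over $k(G)$.
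\end{lemma}
\begin{proof}
(1) The torsor $T_a$ lifts to $G$, and it is integral because $\GL_N/\mu_p^m$ is.

(2) Lift $T_b$ to a $G$-torsor and spread it out to a torsor $E\rightarrow Y$,
where $Y$ is a variety with function field $L$. Put $Y'=(E\times\GL_N)/G$. This
is a $\GL_N$-torsor over $Y$, so its function field $L'$ is purely
transcendental over $L$. The map $\pi:Y'\rightarrow\GL_N/G$ becomes the
projection $E\times\GL_N\rightarrow\GL_N$ after the faithfully flat base change
$\GL_N\rightarrow\GL_N/G$. Hence $\pi$ is dominant. The two $G$-torsors
$E\rightarrow Y$ and $\GL_N\rightarrow\GL_N/G$ have the same pull-back to $Y'$.
Thus $a_i\equiv b_i$ modulo $p$-th powers in $L'$.

(3) Now $T_b=\Spec L_1$ for a field $L_1$, and a lifting of $T_b$ is given over
$L_1$ by equations $z_l^p=f_l$ with $f_l\in L_1^\times$. Adjoin variables
$t_1,\ldots,t_m$ to $L$, and twist the lifting by the torsor under the central
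subgroup $\mu_p^m$ which they define. The equations become $z_l^p=f_lt_l$, so
the new $G$-torsor is the spectrum of a field. After shrinking $Y$, the scheme
$E$ in (2) is then smooth over $k$. The base change above shows that $\pi$ is
smooth.
\end{proof}

Let $R$ be a geometric valuation ring of a field $K$. Choose a uniformizer
$y_0=t$ and lifts $y_1,\ldots,y_q$ of a $p$-basis of the residue field. Then
$y_0,\ldots,y_q$ is a $p$-basis of $K$, and the $dy_i$ form a basis of
$\Omega^1_{R/k}$. For $f\in K$, let $\nu(f)$ be its pole order, that is, minus
its valuation. For a form $\xi$, let $\nu(\xi)$ be the largest pole order of its
coefficients with respect to the exterior products of the $\dlog y_i$. We have
\[
\nu(\xi\wedge\xi')\leq\nu(\xi)+\nu(\xi'),\qquad \nu(d\xi)\leq\nu(\xi),
\qquad \nu(\xi)<0\ \Rightarrow\ \xi\in\Omega^*_{R/k}.
\]
The next lemma is taken from \cite[Lemmas 2.13 and 3.1]{EV}. We include the
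short proof.

\begin{lemma}\label{lempole}
{\rm (1)} Any $f\in K$ can be changed by a $p$-th power so that $\nu(f)=\nu(df)$.

{\rm (2)} If $\beta(\eta)=0$, then $\nu(d\eta)\leq\min\{\nu(\eta),\,\nu(\eta)/p\}$.
\end{lemma}
\begin{proof}
Expand $f=\sum_ec_e^py^e$, where all exponents satisfy $0\leq e_i<p$. The
leading terms cannot cancel, so $\nu(f)=\max_e\nu(c_e^py^e)$. Call $c_0^p$ the
constant part of $f$. The coefficient of $\dlog y_i$ in $df$ is
$\sum_ee_ic_e^py^e$. This gives (1) after subtracting $c_0^p$. It also shows
that the coefficients of an exact form have no constant part.

For (2) we may assume $\nu(\eta)>0$. Write $\eta$ as in \eqref{eqker}. If
$\nu(f_i)>0$, then the constant part of the $i$-th coefficient of $\eta$ has pole
order $p\,\nu(f_i)$. Hence $\nu(f_i)\leq\nu(\eta)/p$ for all $i$. Now use
$d\eta=-\sum_idf_i\wedge\dlog y_i$.
\end{proof}

\begin{lemma}\label{lemforest}
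Let $\xi_1,\ldots,\xi_n$ be linearly independent $1$-forms on $K$, and let $F$ be
a forest on $\{1,\ldots,n\}$. Then
\[
\nu(\xi_1\wedge\cdots\wedge\xi_n)\leq\sum_i\nu(\xi_i)
+\sum_{ij\in F}\big(\nu(\xi_i\wedge\xi_j)-\nu(\xi_i)-\nu(\xi_j)\big).
\]
\end{lemma}
\begin{proof}
After multiplying by powers of $t$, we may assume $\nu(\xi_i)=0$ for all $i$.
Choose a root in each tree of $F$, and let $j$ be a vertex with parent $i$. The
form $\xi_i$ is part of a basis of the lattice $\bigoplus_uR\dlog y_u$. Removing
from $\xi_j$ its component along $\xi_i$ in this basis leaves a form $\xi_j'$
with $\nu(\xi_j')=\nu(\xi_i\wedge\xi_j)$. Replace $\xi_j$ by $\xi_j'$ for every
vertex $j$ which is not a root. This is a unitriangular substitution, so the
exterior product is unchanged, and the inequality follows.
\end{proof}

The last lemma is used to produce poles. Let $L_0=k(t,y_1,\ldots,y_n)$ carry the
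$t$-adic valuation, with $p$-basis $t,y_1,\ldots,y_n$.

\begin{lemma}\label{lemram}
Suppose that $b\in L_0^n$ and $h_1,\ldots,h_n\in\mathbb Z$ satisfy the following
conditions.

{\rm (i)} For each $l$, either $\beta(\eta_l(b))=0$ or $\nu(\eta_l(b))\leq0$.

{\rm (ii)} $db_1\wedge\cdots\wedge db_n=\pm\,d(t^{h_1}y_1)\wedge\cdots\wedge d(t^{h_n}y_n)$.

{\rm (iii)} $\sum_ih_i\leq0$, and some $h_i$ is prime to $p$.

Then $\omega_G$ is not unramified.
\end{lemma}
\begin{proof}
If $\nu(\eta_l(b))\leq0$, adjoin a root of $z^p-z=f$ for each coefficient $f$ of
$\eta_l(b)$. These equations are \'etale over the valuation ring. We obtain a
finite extension $L$ of $L_0$ and a geometric valuation ring of $L$, with the
same uniformizer and the same $p$-basis. By \eqref{eqker}, all the symbols
$\beta(\eta_l(b))$ vanish over $L$.

Choose $i$ with $p\nmid h_i$. In the form (ii), the coefficient of
$\dlog t\wedge\bigwedge_{j\neq i}\dlog y_j$ is
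$\pm h_i\,t^{\sum h_j}y_1\cdots y_n$. Since $\sum h_j\leq0$, the form is not
regular at the chosen valuation of $L$. It is still not regular at the Gauss
extension of this valuation to a purely transcendental extension of $L$. Apply
Lemma \ref{lemversal}(2) and Lemma \ref{lemunr}.
\end{proof}

\section{Proof of Theorem \ref{thgraph} and Theorem \ref{thmin}}\label{segraph}

\begin{proof}[Proof of Theorem \ref{thgraph}]
In Steps 1--4 we assume that $\Gamma$ satisfies the conditions of the theorem.
We prove the following statement, which applies to $k(G_\Gamma)$ by Lemma
\ref{lemversal}(1).

\smallskip
$(*)$ If $a_1,\ldots,a_n$ are $p$-independent elements of a field $K$, and
$\beta(a_i\,da_j)=0$ for all edges $ij$ of $\Gamma$, then
$\omega=da_1\wedge\cdots\wedge da_n$ is unramified.

\smallskip
Step 1. Since $1-1/p\geq4/5$ and the inequalities \eqref{eqcond} are strict, we
can fix a number $c$ with $3/4\leq c<1-1/p$ such that
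$i_0(M)+(1-c)\,i_1(M)<|M|$ for all $M\neq\emptyset$. We claim that
\begin{equation}\label{eqPM}
|P|-|M|<c\sum_{i\in P}\deg_{\Gamma-M}(i)
\end{equation}
whenever $P$ and $M$ are disjoint sets of vertices and $P\neq\emptyset$.

Indeed, consider the sum $\sum_{i\in P}(1-c\deg_{\Gamma-M}(i))$. A vertex of
degree at least $2$ gives a negative term. So the sum is negative if
$M=\emptyset$, and it is at most $i_0(M)+(1-c)i_1(M)<|M|$ otherwise.

\smallskip
Step 2. We show that all real numbers $s_1,\ldots,s_n$ satisfy
\begin{equation}\label{eqs}
\sum_is_i\leq c\sum_{ij\in\Gamma}(s_i+s_j)_+,
\end{equation}
and that the inequality is strict if some $s_i$ is positive.

For $\lambda>0$, put $\sigma_i(\lambda)=1$ if $s_i>\lambda$, put
$\sigma_i(\lambda)=-1$ if $s_i<-\lambda$, and put $\sigma_i(\lambda)=0$
otherwise. Then $s_i=\int_0^\infty\sigma_i\,d\lambda$. The function
$\sigma_i+\sigma_j$ does not change sign, so
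$(s_i+s_j)_+=\int_0^\infty(\sigma_i+\sigma_j)_+\,d\lambda$. For fixed $\lambda$,
take $P=\{i:\sigma_i=1\}$ and $M=\{i:\sigma_i=-1\}$. If $P\neq\emptyset$, then
\eqref{eqPM} reads $\sum_i\sigma_i<c\sum_{ij}(\sigma_i+\sigma_j)_+$. If
$P=\emptyset$, the weak inequality is trivial. Now integrate over $\lambda$.

\smallskip
Step 3. Consider the compact convex set of vectors
$\sum_{ij\in\Gamma}x_{ij}(e_i+e_j)\in\mathbb R^n$ with $0\leq x_{ij}\leq c$. Its
support function is the right side of \eqref{eqs}. Hence it contains
$(1,\ldots,1)$. In other words, there are weights $0\leq x_{ij}\leq c$ on the
edges whose sum at every vertex is $1$.

The edges inside a non-empty set $S$ of vertices have total weight at most
$c(|S|-1)$. This is clear if $|S|\leq2$. If $|S|\geq3$, the total weight is at
most $|S|/2\leq\frac34(|S|-1)$.

Given $s_1,\ldots,s_n$, put $w_{ij}=(s_i+s_j)_+$. We use the greedy argument of
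Edmonds \cite{Ed}. List the edges by decreasing $w_{ij}$, and keep each edge
unless it closes a cycle with those already kept. Let $F$ be the resulting
forest, and put $w(F)=\sum_{ij\in F}w_{ij}$. For $\lambda>0$, let
$\Gamma_\lambda$ consist of the edges with $w_{ij}>\lambda$. Then
$F\cap\Gamma_\lambda$ contains a spanning tree of each component of
$\Gamma_\lambda$. Applying the bound above to these components, we get
$\sum_{ij\in\Gamma_\lambda}x_{ij}\leq c\,|F\cap\Gamma_\lambda|$. Integration over
$\lambda$ gives the last inequality in
\begin{equation}\label{eqF}
\sum_is_i=\sum_{ij\in\Gamma}x_{ij}(s_i+s_j)\leq\sum_{ij\in\Gamma}x_{ij}w_{ij}
\leq c\,w(F).
\end{equation}

\smallskip
Step 4. Let $R$ be a geometric valuation ring of $K$. Changing the $a_i$ by
$p$-th powers alters each $a_i\,da_j$ by an exact form, and does not alter
$\omega$. By Lemma \ref{lempole}(1) we may therefore assume
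$\nu(a_i)=\nu(da_i)$. Call this number $s_i$. If all $s_i\leq0$, then all
$a_i\in R$ and $\omega$ is regular. Suppose that some $s_i$ is positive.

For an edge $ij$, Lemma \ref{lempole}(2) applied to $a_i\,da_j$ gives
\[
\nu(da_i\wedge da_j)\leq s_i+s_j-(1-1/p)\,w_{ij}.
\]
By Lemma \ref{lemforest},
\[
\nu(\omega)\leq\sum_is_i-(1-1/p)\,w(F).
\]
If $w(F)>0$, the right side is negative by \eqref{eqF}, since $c<1-1/p$. If
$w(F)=0$, then all $w_{ij}$ vanish, and the right side is negative by the strict
form of \eqref{eqs}. In both cases $\omega$ is regular at $R$. This proves $(*)$.

\smallskip
Step 5. Conversely, suppose that $\Gamma$ fails the conditions. Then there is a
set $M$, possibly empty, with the following property. If $P_0$ and $P_1$ are the
sets of vertices of degree $0$ and $1$ in $\Gamma-M$, then
\[
P_0\cup P_1\neq\emptyset,\qquad |P_0|+|P_1|/p\geq|M|.
\]
Let $Z$ be the set of remaining vertices. We will apply Lemma \ref{lemram}.

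Suppose first that $P_1=\emptyset$. Put $h_i=-1,0,1$ for $i$ in $P_0,Z,M$
respectively, and $b_i=t^{h_i}y_i$. All neighbours of $P_0$ lie in $M$, so
$\nu(b_i\,db_j)\leq0$ for every edge. The hypotheses of Lemma \ref{lemram} hold.

\smallskip
Step 6. Suppose that $P_1\neq\emptyset$. A vertex of $P_1$ has exactly one
neighbour outside $M$. Either this neighbour is in $Z$, or the two vertices form
an isolated edge of $\Gamma-M$. In each isolated edge, call one vertex the head
and the other the tail. Define
\[
h_i=\begin{cases}
p&\text{if $i\in M$,}\\
0&\text{if $i\in Z$,}\\
-p&\text{if $i\in P_0$ or $i$ is a head,}\\
-1&\text{if $i\in P_1$ has its neighbour in $Z$,}\\
p-2&\text{if $i$ is a tail,}
\end{cases}
\]
and put $u_i=t^{h_i}y_i$. In the first three cases put $b_i=u_i$. In the last two
cases, let $j$ be the neighbour of $i$ outside $M$, and put
\[
b_i=u_i^p\,b_j^{\,p-1}-u_i.
\]
For such a pair, $b_i\,db_j=((u_ib_j)^p-u_ib_j)\dlog b_j$, so its symbol
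vanishes.

A direct computation gives $\nu(b_i)=p$ on $P_0\cup P_1$, $\nu(b_i)=0$ on $Z$,
and $\nu(b_i)=-p$ on $M$. Every other edge which meets $P_0\cup P_1$ has its
second vertex in $M$. Thus $\nu(b_i\,db_j)\leq0$ for all the other edges, and
condition (i) of Lemma \ref{lemram} holds.

In the last two cases $db_i\equiv-du_i$ modulo $db_j$, which gives (ii). Finally,
\[
\sum_ih_i=p|M|-p|P_0|-|P_1|\leq0,
\]
and one of the $h_i$ equals $-1$ or $p-2$. So (iii) holds, and $\omega_\Gamma$ is
not unramified.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmin}]
Delete a non-empty set $M$ from a cycle. What is left consists of at most $|M|$
paths. A path contributes $1$ to $i_0(M)+i_1(M)/p$ if it is a single vertex, and
$2/p$ otherwise. So \eqref{eqcond} fails only when exactly $|M|$ single vertices
are left. This can happen if and only if the cycle is even. It follows that a
disjoint union of cycles satisfies \eqref{eqcond} if and only if all its cycles
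are odd.

(1) A graph with all degrees at least $2$ has at least $n$ edges, with equality
exactly for disjoint unions of cycles. A union of odd cycles on $n$ vertices
exists for all $n\geq3$ except $n=4$. If a graph on four vertices has two
non-adjacent vertices, then the other two form a set $M$ with $i_0(M)=|M|$. So
only the complete graph can occur, and it does occur by Theorem \ref{thEV}.

(2) Apply $(*)$ to an odd cycle of $\Gamma$ and the corresponding elements
$a_i\in k(G_\Gamma)$. Then use Lemma \ref{lemunr}.
\end{proof}

\begin{example}\label{exfriend}
Let $\Gamma$ consist of $h\geq1$ triangles with one common vertex $o$, so that
$n=2h+1$. We claim that $\omega_\Gamma$ is unramified if and only if $p>2h$.

The set $M=\{o\}$ has $i_1(M)=2h$, so the condition is necessary. Assume $p>2h$.
If $o\in M$, then $i_0(M)\leq|M|-1$ and $i_1(M)\leq2h$. If $o\notin M$, then
either $M$ contains all the other vertices, or $i_0(M)=0$ and
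$i_1(M)\leq|M|+1$. In each case \eqref{eqcond} holds.

On the other hand, $G_\Gamma$ is stable for every $p$. For any graph, the
isotropic subspaces $A$ of a given dimension with $\dim A+\dim A^\perp\geq n$
form a projective variety on which the diagonal torus acts. If this variety is
non-empty, it contains a coordinate subspace. So stability means that every
non-empty independent set $I$ has more than $|I|$ neighbours, which is clear for
our graph. Taking $2h=p+1$, we obtain a stable extension with $n=p+2$ for which
$\omega_G$ is not unramified.
\end{example}

\section{Proof of Theorem \ref{thstable} and Theorem \ref{thrange}}\label{segeneral}

\begin{proof}[Proof of Theorem \ref{thstable}]
(1) Let $A\neq0$ be isotropic with $\dim A+\dim A^\perp\geq n$. A linear change
of coordinates on $\alpha_p^n$ multiplies $\omega_G$ by a non-zero constant. So
we may assume that $A$ and $A^\perp$ are spanned by basis vectors. Put $h_i=-1$
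if $e_i\in A$, put $h_i=0$ if $e_i\in A^\perp\setminus A$, and put $h_i=1$
otherwise. Then $\sum h_i\leq0$, and $r_l(e_i,e_j)\neq0$ implies
$h_i+h_j\geq0$. Apply Lemma \ref{lemram} with $b_i=t^{h_i}y_i$.

\smallskip
(2) Step 1. Stability forces $n\geq3$. Let $R$ be a geometric valuation ring of
$k(G)$, with residue field $\kappa$. As before, we may assume
$\nu(a_i)=\nu(da_i)$ for all $i$, and that $s=\max_i\nu(a_i)$ is positive. Since
$\nu(\eta_l(a))\leq2s$, Lemma \ref{lempole}(2) gives
\begin{equation}\label{eq2s}
\nu(d\eta_l(a))\leq2s/p\qquad(1\leq l\leq m).
\end{equation}

By the theorem of elementary divisors, there are a matrix $g\in\GL_n(R)$, forms
$\varepsilon_1,\ldots,\varepsilon_n$ belonging to a basis of
$\bigoplus_uR\dlog y_u$, and integers $s=s_1\geq\cdots\geq s_n$ such that
\[
da_i=\sum_ug_{iu}\,t^{-s_u}\varepsilon_u.
\]
Thus $\nu(\omega_G)=s_1+\cdots+s_n$. Let $g_u$ be the $u$-th column of $g$, and
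let $r_l'$ be the form with coefficients $r_l(e_i,e_j)^p$. Then
\[
d\eta_l(a)=\sum_{u<v}r_l'(g_u,g_v)\,t^{-s_u-s_v}\,\varepsilon_u\wedge\varepsilon_v.
\]
By \eqref{eq2s}, the element $r_l'(g_u,g_v)$ vanishes in $\kappa$ whenever
$s_u+s_v>2s/p$.

\smallskip
Step 2. We claim that $s_i+s_{n-i}\leq2s/p$ for $1\leq i\leq n-1$. By symmetry
we may assume $i\leq n/2$. If the claim fails, the reductions of the first $i$
and the first $n-i$ columns of $g$ span subspaces $A\subset B$ of $\kappa^n$ with
$r_l'(A,B)=0$ for all $l$. Such flags form a closed subscheme of a flag variety
over $k$. It is non-empty, so it has a $k$-point. Taking $p$-th roots of the
coordinates, we obtain such a flag for the forms $r_l$. This contradicts
stability.

\smallskip
Step 3. Adding the inequalities of Step 2 gives
$s_1+\cdots+s_{n-1}\leq(n-1)s/p$. The case $i=1$ gives
$s_n\leq s_{n-1}\leq2s/p-s$. Therefore
\[
\nu(\omega_G)\leq\Big(\frac{n+1}{p}-1\Big)s<0,
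\]
and $\omega_G$ is regular at $R$.
\end{proof}

\begin{lemma}\label{lemtree}
Suppose that $W$ has a basis and a forest $F$ on $\{1,\ldots,n\}$ such that
$r_l(e_i,e_j)=0$ for all $l$ whenever $ij$ is not an edge of $F$. Then $k(G)$ is
separably unirational.
\end{lemma}
\begin{proof}
Let $\lambda_1,\ldots,\lambda_d$ be an $\mathbb F_p$-basis of the additive group
$\Lambda\subset k$ generated by all the $r_l(e_i,e_j)^p$. The Moore determinant
$\det(\lambda_v^{1/p^h})_{1\leq v,h\leq d}$ is non-zero. So there are
$c_1,\ldots,c_d\in k$ with
\[
\lambda+\sum_{h=1}^dc_h\lambda^{1/p^h}=0\qquad\text{for all }\lambda\in\Lambda.
\]
Put $\varphi(u)=u+\sum_h(c_hu)^{p^h}$. For $\lambda\in\Lambda$, and for any
elements $u$ and $y\neq0$ of a field, we get
\[
\beta(\lambda\varphi(u)\dlog y)
=\beta\Big(\Big(\lambda+\sum_hc_h\lambda^{1/p^h}\Big)u\dlog y\Big)=0.
\]

Take $L=k(u_1,\ldots,u_n)$ and choose a root in each tree of $F$. Put $b_i=u_i$
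if $i$ is a root, and $b_i=\varphi(u_i)/b_j$ if $i$ has parent $j$. Then
$\beta(\lambda b_i\,db_j)=0$ for all edges $ij$ and all $\lambda\in\Lambda$.
Hence $\beta(\eta_l(b))=0$ for all $l$. Since $db_i\equiv b_j^{-1}du_i$ modulo
$db_j$, the $b_i$ are $p$-independent. Apply Lemma \ref{lemversal}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrange}]
(1) If $n\leq2$, Lemma \ref{lemtree} applies directly. Suppose $m\leq2$. We use
the classification of pairs of alternating forms over an algebraically closed
field \cite{Sc}. Such a pair is an orthogonal sum of pairs with matrices
\[
\begin{pmatrix}0&Q_l\\-Q_l^{\,T}&0\end{pmatrix}\qquad(l=1,2).
\]
Here $(Q_1,Q_2)$ is one of the Kronecker blocks $(I,J)$, $(J,I)$ or
$((I\ 0),(0\ I))$, where $J$ is a Jordan block; a one-dimensional space with zero
forms is included. In every case the non-zero entries of $Q_1$ and $Q_2$ lie on
the diagonal and the superdiagonal. They are therefore carried by the edges of a
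path, and Lemma \ref{lemtree} applies.

If $m,n\geq3$, let $\Gamma$ be the triangle and take
$G=G_\Gamma\times\mu_p^{m-3}\times\alpha_p^{n-3}$. By $(*)$, the form
$da_1\wedge da_2\wedge da_3$ is unramified on $k(G)$.

\smallskip
(2) By Theorem \ref{thstable}, it suffices to show that a general triple of
forms is stable. For $n=3$ a general triple spans all alternating forms, and
stability is clear. Let $n=5$ or $n\geq7$.

If the triple is not stable, there is a flag $A\subset B$ of dimensions $i$ and
$n-i$, with $1\leq i\leq n/2$, such that $r_l(A,B)=0$ for $l=1,2,3$. These flags
form a projective variety of dimension $i^2+2i(n-2i)$. Each flag imposes
\[
3\Big(\frac{i(i-1)}2+i(n-2i)\Big)
\]
independent linear conditions on the triple. The number of conditions exceeds
the dimension exactly when $2n>3i+3$. This holds for all $i\leq n/2$, so the
triples which are not stable lie in a proper closed subset.
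\end{proof}

\begin{remark}
Theorem \ref{thrange} concerns separable unirationality. We do not decide
whether $k(G)$ is retract rational in the range $m\leq2$ or $n\leq2$. For graphs,
Theorem \ref{thmin} and Lemma \ref{lemtree} settle separable unirationality
except when $\Gamma$ is bipartite and contains a cycle.
\end{remark}

\section{A connected group scheme of order $p^5$}\label{sep5}

The group scheme below is modelled on the groups of order $p^5$ in the
isoclinism family $\Phi_6$. For $p=5$ and $7$, these groups have non-zero
unramified cohomology of degree three over $\mathbb C$ \cite{HKY}. That result is
not used in the proof.

\begin{definition}
Let $U$ be the group scheme of substitutions
\[
A\mapsto A+x,\qquad B\mapsto B+y,\qquad C\mapsto C-xB+z
\qquad(x^p=y^p=z^p=0).
\]
It is the Frobenius kernel of the three-dimensional unipotent Heisenberg group,
acting on that group by translation. The element $E=C+AB$ transforms by
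$E\mapsto E+yA+z+xy$. Copying the formulae for $(B,C)$ and for $(A,E)$, we let
$U$ act on $S(0,0)$ in two ways:
\begin{align*}
\rho_1&:\quad X\mapsto X+y,\qquad D\mapsto D-xX+z;\\
\rho_2&:\quad X\mapsto X+x,\qquad D\mapsto D+yX+z+xy.
\end{align*}
These maps preserve the relations of $S(0,0)$, because
$(D+\lambda X+\mu)^p=D^p+\lambda^pX^p+\mu^p$ for scalars $\lambda,\mu$ and odd
$p$. We obtain a homomorphism $U\rightarrow\PGL_p\times\PGL_p$. Define
\[
G=U\times_{\PGL_p\times\PGL_p}(\SL_p\times\SL_p).
\]
This is a central extension of $U$ by $\mu_p^2$. It is connected of order $p^5$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thp5}]
Step 1. Put $K=k(G)$. The Heisenberg group has no non-trivial torsors over a
field. So the $U$-torsor obtained from the generic $G$-torsor has the form
\[
T=\Spec K[A,B,C]/(A^p-a,\ B^p-b,\ C^p-c).
\]
It is the generic fibre of $\GL_N/\mu_p^2\rightarrow\GL_N/G$, so $a,b,c$ are
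$p$-independent.

For $f,g,h\in K$, the elements $A+f$, $B+g$, $C-gA+h$ transform under $U$ by the
same formulae as $A,B,C$. Hence we may replace $(a,b,c)$ by
\begin{equation}\label{eqgauge}
(a+f^p,\ b+g^p,\ c-g^pa+h^p).
\end{equation}
The forms $da$, $db$ and $\theta=dc+b\,da$ are unchanged by this replacement. We
will show that the non-zero form $\omega=da\wedge db\wedge\theta$ is unramified.

\smallskip
Step 2. Since $T$ lifts to $G$, the twists of $S(0,0)$ by $T$ through $\rho_1$
and $\rho_2$ are split. Each twist is the algebra of $U$-invariants in
$S(0,0)\otimes\mathcal O(T)$.

For $\rho_1$, the elements $X-B$ and $D-C+A(X-B)$ are invariant. Their
commutator is $\pm1$, and their $p$-th powers are $-b$ and $-c-ab$. So the twist
is $S(-b,-c-ab)$. For $\rho_2$, the elements $X-A$ and $D-E-B(X-A)$ are
invariant, and the twist is $S(-a,-c)$. Therefore
\begin{equation}\label{eqrel}
\beta(a\,dc)=0,\qquad \beta(b\,d(c+ab))=0.
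\end{equation}
These relations hold for every choice of $(a,b,c)$ in \eqref{eqgauge}. The
differentials of the two forms in \eqref{eqrel} are $da\wedge\theta$ and
$db\wedge\theta$.

\smallskip
Step 3. Let $R$ be a geometric valuation ring of $K$. Choose first $f,g$ and then
$h$ in \eqref{eqgauge}, so that $\nu(a)=\nu(da)$, $\nu(b)=\nu(db)$ and
$\nu(c)=\nu(dc)$. Put
\[
\tau=\nu(\theta),\qquad s=\max\{\nu(a),\ \nu(b),\ \tau/2\}.
\]
Then $\nu(c)=\nu(\theta-b\,da)\leq2s$. If $s\leq0$, then $a,b,c\in R$ and
$\omega$ is regular. Assume $s>0$. Both forms in \eqref{eqrel} have pole order at
most $3s$. Lemma \ref{lempole}(2) and the identity $d\theta=db\wedge da$ give
\[
\nu(da\wedge\theta)\leq3s/p,\qquad \nu(db\wedge\theta)\leq3s/p,\qquad
\nu(da\wedge db)\leq\tau.
\]

Apply Lemma \ref{lemforest} to the path with middle vertex $\theta$. We get
\begin{equation}\label{eqone}
\nu(\omega)\leq6s/p-\tau.
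\end{equation}
If $\tau=2s$, this is negative. Otherwise $\nu(da)=s$ or $\nu(db)=s$. Taking
that form as the middle vertex, we get
\begin{equation}\label{eqtwo}
\nu(\omega)\leq\tau+3s/p-s.
\end{equation}
The sum of \eqref{eqone} and \eqref{eqtwo} is $2\nu(\omega)\leq(9/p-1)s$, which is
negative for $p\geq11$. Thus $\omega$ is unramified, and Lemma \ref{lemunr}
completes the proof.
\end{proof}

\begin{remark}
We do not know whether this group scheme is also a counter-example for $p=5$ and
$7$, or whether there are connected counter-examples of order less than $p^5$.
\end{remark}

\begin{thebibliography}{HKY}

\bibitem[Bo]{Bo} F. A. Bogomolov, \textit{The Brauer group of quotient spaces by
linear group actions}, Math. USSR Izv. \textbf{30} (1988), 455--485.

\bibitem[DG]{DG} M. Demazure and P. Gabriel, \textit{Groupes alg\'ebriques, Tome
I}, Masson, Paris; North-Holland, Amsterdam, 1970.

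\bibitem[Ed]{Ed} J. Edmonds, \textit{Matroids and the greedy algorithm}, Math.
Programming \textbf{1} (1971), 127--136.

\bibitem[EV]{EV} B. Erol and D. Valloni, \textit{Unramified differential forms
and the Noether problem in positive characteristic}, arXiv:2612.37591.

\bibitem[GS]{GS} P. Gille and T. Szamuely, \textit{Central simple algebras and
Galois cohomology}, Cambridge University Press, 2006.

\bibitem[HKY]{HKY} A. Hoshi, M. Kang and A. Yamasaki, \textit{Degree three
unramified cohomology groups and Noether's problem for groups of order $243$},
J. Algebra \textbf{544} (2020), 262--301.

\bibitem[Ko]{Ko} J. Koll\'ar, \textit{Nonrational hypersurfaces}, J. Amer. Math.
Soc. \textbf{8} (1995), 241--249.

\bibitem[Sa]{Sa} D. J. Saltman, \textit{Noether's problem over an algebraically
closed field}, Invent. Math. \textbf{77} (1984), 71--84.

\bibitem[Sc]{Sc} R. Scharlau, \textit{Paare alternierender Formen}, Math. Z.
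\textbf{147} (1976), 13--19.

\end{thebibliography}

\end{document}
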